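\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\inter}{\mathrm{int}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Inverse problem for the wave equation with touching source and observation sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lassas and Oksanen proved that a compact Riemannian manifold is determined by waves that are generated on one open part of the boundary and observed on another, provided that the closures of the two parts meet. We give a shorter proof. For each eigenvalue, two manifolds with the same data have eigenspaces related by an invertible matrix $B$. Testing this relation at the touching point against an eigenvector of $B^TB$ shows that $B^TB$ is a scalar, independent of the eigenvalue. This one step deals with both the multiplicities and the unknown surface measure. It also gives the theorem of Lassas and Oksanen on three arbitrary open sets.
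\end{abstract}

\section{Introduction and main results}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n$ with nonempty boundary, and let $q\in C^\infty(M)$ be real. We write $a(x,D)=-\Delta_g+q$ and denote by $A$ its self-adjoint realization in $L^2(M)$ with domain $H^2(M)\cap H^1_0(M)$. A source $f\in C_0^\infty(\p M\times(0,\infty))$ generates the wave $v^f$ that solves
\[
(\p_t^2+a(x,D))v=0 \ \text{ in } M\times(0,\infty),\qquad
v|_{\p M\times(0,\infty)}=f,\qquad v|_{t=0}=\p_tv|_{t=0}=0 .
\]
With $\nu$ the exterior unit normal, the measurements from an open set $\Gamma_1\subset\p M$ to an open set $\Gamma_2\subset\p M$ are described by
\[
\Lambda_{\Gamma_1,\Gamma_2}f=\p_\nu v^f|_{\Gamma_2\times(0,\infty)},
\qquad f\in C_0^\infty(\Gamma_1\times(0,\infty)).
\]
Disjoint sets $\Gamma_1$ and $\Gamma_2$ model experiments in which a receiver cannot be put where a source is.

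We compare $(M,g,q)$ with a second triple $(\tilde M,\tilde g,\tilde q)$, whose objects carry a tilde. A set $\Sigma$ is called a \emph{common open set} of the boundaries if it is an open subset of $\p M$ that has been identified, by a diffeomorphism, with an open subset of $\p\tilde M$. The identification is not assumed to be an isometry. Thus the two Riemannian surface measures are related on $\Sigma$ by
\[
d\tilde S=\rho\,dS
\]
with an unknown positive function $\rho\in C^\infty(\Sigma)$.

The following are Theorems 1 and 2 of Lassas and Oksanen \cite{LO10}. The first is the main result of that paper.

\begin{theorem}\label{thm:touch}
Let $\Sigma$ be a common open set of the boundaries, and let $\Gamma_1,\Gamma_2\subset\Sigma$ be open sets whose closures share a point $p\in\Sigma$. If $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$, then $(M,g)$ and $(\tilde M,\tilde g)$ are isometric.
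\end{theorem}

\begin{theorem}\label{thm:three}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be nonempty common open sets of the boundaries. If $\Lambda_{\Gamma_i,\Gamma_j}=\tilde\Lambda_{\Gamma_i,\Gamma_j}$ for $1\le i<j\le3$, then $(M,g)$ and $(\tilde M,\tilde g)$ are isometric.
\end{theorem}

A finite-time version of Theorem \ref{thm:three} is derived from it in \cite{LO10} by continuing the data in time. We do not revisit that derivation.

As in \cite{LO10}, both theorems are reduced to the classical uniqueness theorem for spectral data on a single set \cite[Section 4.4]{KKL}, in the following form.

\begin{theorem}\label{thm:bc}
Let $\Gamma$ be a nonempty common open set of the boundaries and let $c>0$. Suppose that $A$ and $\tilde A$ have orthonormal bases of real eigenfunctions $(\phi_k)$ and $(\tilde\phi_k)$ such that, for every $k$, the functions $\phi_k$ and $\tilde\phi_k$ have the same eigenvalue $\lambda_k$ and
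\[
\p_\nu\tilde\phi_k=c\,\p_\nu\phi_k\quad\text{on }\Gamma .
\]
Then $(M,g)$ and $(\tilde M,\tilde g)$ are isometric.
\end{theorem}

Theorem \ref{thm:bc} is quoted without proof in \cite{LO10}, and a reader who accepts it needs only Sections 2 and 3 for Theorem \ref{thm:touch}. The appendix gives a short proof, which shows in particular that $c$ and $\rho$ are harmless.

The reduction has two obstacles: the function $\rho$ is unknown, and the data do not directly give the inner product on an eigenspace. In \cite{LO10} they are treated one after the other. Two lemmas on symmetric Taylor coefficients are applied to the first eigenfunction, whose eigenvalue is simple, to fix the surface measure to infinite order at $p$, up to a constant. Trial boundary values subject to three verifiable conditions are then shown to come from an orthonormal basis, up to a constant. We replace this part, which is Lemmas 2 and 3 and Theorem 4 in the arXiv version of \cite{LO10}, by Lemma \ref{lem:matrix} and the identity (\ref{eq:key}). The argument needs only the value $\rho(p)$, treats all eigenvalues alike, and uses no analytic tool beyond those of \cite{LO10}.

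Let us place this among earlier works. Theorem \ref{thm:bc} comes from the boundary control method of Belishev \cite{Be}, which rests on Tataru's unique continuation theorem \cite{Ta}. The method was carried over to manifolds by Belishev and Kurylev \cite{BK} and developed further in \cite{KK,KKL}. For sets at a positive distance from each other, uniqueness is known under exact controllability or under lower bounds for eigenfunctions \cite{LO14,LNOY,Y}. Ylinen \cite{Y} showed that, for interior data on closed manifolds, it can fail without such assumptions. These results do not contain Theorem \ref{thm:touch}, and we know of no earlier proof of it other than that of \cite{LO10}.

Several of our ingredients are borrowed. Lemma \ref{lem:kernel} is the standard residue computation \cite{KKL,LO10}. Lemma \ref{lem:flat} and its proof by reflection are those of \cite[Lemma 4]{LO10}; the Robin version appeared earlier in \cite[Lemma 2.1]{KLW}. Matrices like the one in Lemma \ref{lem:matrix} occur in \cite{LO10}, and matching maps between eigenspaces are used in \cite{Y}. What we add is the eigenvector argument that concludes Section 3.

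\section{Spectral content of the measurements}

Fix $\lambda\in\R$. Choose real orthonormal bases $\phi_1,\dots,\phi_m$ of $\ker(A-\lambda)$ and $\tilde\phi_1,\dots,\tilde\phi_{\tilde m}$ of $\ker(\tilde A-\lambda)$. We allow $m$ or $\tilde m$ to be zero. Collect the normal derivatives into the smooth column vectors
\[
\Phi=(\p_\nu\phi_k)_{k=1}^m:\p M\to\R^m,\qquad
\tilde\Phi=(\p_\nu\tilde\phi_k)_{k=1}^{\tilde m}:\p\tilde M\to\R^{\tilde m}.
\]
In Lemmas \ref{lem:kernel} and \ref{lem:matrix}, $\Gamma_1$ and $\Gamma_2$ are any two nonempty common open sets.

\begin{lemma}\label{lem:kernel}
If $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$, then
\begin{equation}\label{eq:kernel}
\Phi(x)\cdot\Phi(y)=\rho(x)\,\tilde\Phi(x)\cdot\tilde\Phi(y),
\qquad x\in\Gamma_1,\ y\in\Gamma_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in C_0^\infty(\Gamma_1)$, and let $H\in C^\infty(M)$ have the boundary value $h$. For $z$ outside the spectrum of $A$, the unique solution of $(a(x,D)-z)w=0$, $w|_{\p M}=h$, is
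\[
w(z)=H+(z-A)^{-1}(a(x,D)-z)H .
\]
This is a meromorphic function of $z\in\C$ with values in $H^2(M)$. By Green's formula, its residue at $\lambda$ is
\[
\sum_{k=1}^m\big((a(x,D)-\lambda)H,\phi_k\big)_{L^2(M)}\,\phi_k
=\sum_{k=1}^m\Big(\int_{\Gamma_1}h\,\p_\nu\phi_k\,dS\Big)\phi_k .
\]

Take $f(x,t)=h(x)\chi(t)$ with a nonzero $\chi\ge0$ in $C_0^\infty(0,\infty)$. By energy estimates, $v^f$ and its time derivatives grow at most exponentially in $H^2(M)$. Hence, for large $\tau>0$, the Laplace transform of the wave equation gives
\[
\int_0^\infty e^{-\tau t}v^f(t)\,dt=\Big(\int_0^\infty e^{-\tau t}\chi(t)\,dt\Big)\,w(-\tau^2).
\]
The same holds on $\tilde M$. The hypothesis therefore yields $\p_\nu w(z)=\p_\nu\tilde w(z)$ on $\Gamma_2$ for all large negative $z$. By analytic continuation, the two sides have the same residue at $\lambda$:
\[
\int_{\Gamma_1}h(x)\,\Phi(x)\cdot\Phi(y)\,dS(x)
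=\int_{\Gamma_1}h(x)\,\tilde\Phi(x)\cdot\tilde\Phi(y)\,\rho(x)\,dS(x),\qquad y\in\Gamma_2 .
\]
Since $h$ is arbitrary, (\ref{eq:kernel}) follows.
\end{proof}

\section{Inverse problem with touching sources and observations}

In this section we prove Theorem \ref{thm:touch}. A smooth function is \emph{flat} at a point if it vanishes there together with all its derivatives. Flatness is preserved under multiplication by smooth functions, and a smooth function that vanishes on an open set is flat at every point of the closure of that set.

We use the following strong unique continuation theorem \cite[Theorem 17.2.6]{Ho}. Let $X\subset\R^n$ be open and connected, and let $(c^{jk})$ be a real, symmetric, positive definite matrix with Lipschitz entries on $X$. Suppose that $u\in H^2_{\rm loc}(X)$ satisfies
\begin{equation}\label{eq:ineq}
\Big|\sum_{j,k}c^{jk}\p_j\p_ku\Big|\le C(|u|+|\nabla u|)\quad\text{a.e.\ in }X,
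\end{equation}
and that, for some $x_0\in X$, we have $u(x)=O(|x-x_0|^N)$ for all $N$. Then $u=0$.

\begin{lemma}\label{lem:flat}
If $\xi\in\R^m$ and the function $\xi\cdot\Phi$ on $\p M$ is flat at some point, then $\xi=0$. In particular, the values of $\Phi$ on any nonempty open subset of $\p M$ span $\R^m$. The same statements hold for $\tilde\Phi$.
\end{lemma}

\begin{proof}
Put $\phi=\sum_k\xi_k\phi_k$, so that $\p_\nu\phi=\xi\cdot\Phi$. In boundary normal coordinates $(x',x^n)$ centered at the given point, the eigenvalue equation reads
\[
\p_n^2\phi+\sum_{j,k<n}g^{jk}\p_j\p_k\phi=\sum_{j\le n}b^j\p_j\phi+b\phi
\]
with smooth coefficients. Let $u_l(x')=\p_n^l\phi(x',0)$. Then $u_0=0$, and $u_1$ is flat at $0$. Applying $\p_n^l$ to the equation expresses $u_{l+2}$ as a linear combination, with smooth coefficients, of $u_0,\dots,u_{l+1}$ and their derivatives. By induction every $u_l$ is flat at $0$, so $\phi(x)=O(|x|^N)$ for all $N$.

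Since $u_0=0$, the odd extension of $\phi$ in $x^n$ is of class $C^{1,1}$. It satisfies (\ref{eq:ineq}) with the principal part $\p_n^2+\sum_{j,k<n}g^{jk}(x',|x^n|)\p_j\p_k$, whose coefficients are Lipschitz. Hence $\phi$ vanishes near $0$. The set of interior points of $M$ at which $\phi$ is flat is thus nonempty. It is closed in the interior, and it is open by the same theorem. As $M$ is connected, $\phi=0$, that is, $\xi=0$.

For the spanning statement, apply this to a vector $\xi$ orthogonal to all the values in question.
\end{proof}

\begin{lemma}\label{lem:matrix}
If $\Lambda_{\Gamma_1,\Gamma_2}=\tilde\Lambda_{\Gamma_1,\Gamma_2}$, then $m=\tilde m$ and there is a constant matrix $B$ such that
\begin{equation}\label{eq:B}
\Phi=\rho B^T\tilde\Phi\ \text{ on }\Gamma_1,\qquad\qquad
\tilde\Phi=B\Phi\ \text{ on }\Gamma_2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}, there are points $x_i\in\Gamma_1$ such that the vectors $\tilde\Phi(x_i)$ form a basis of $\R^{\tilde m}$. Solving the equations (\ref{eq:kernel}) with $x=x_i$ for $\tilde\Phi(y)$ gives the second identity, with an $\tilde m\times m$ matrix $B$. Substituting it back in (\ref{eq:kernel}), we get
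\[
\big(\Phi(x)-\rho(x)B^T\tilde\Phi(x)\big)\cdot\Phi(y)=0,\qquad x\in\Gamma_1,\ y\in\Gamma_2 .
\]
The vectors $\Phi(y)$ span $\R^m$, so the first identity follows. By (\ref{eq:B}) and Lemma \ref{lem:flat}, both $B$ and $B^T$ are surjective. Hence $m=\tilde m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:touch}]
By Lemma \ref{lem:matrix}, $A$ and $\tilde A$ have the same eigenvalues with the same multiplicities. Fix an eigenvalue $\lambda$. Let $\xi\ne0$ be a real eigenvector of the symmetric matrix $B^TB$, with eigenvalue $\mu$. On $\Sigma$ we have
\begin{equation}\label{eq:key}
(1-\mu\rho)\;\xi\cdot\Phi
=\xi\cdot\big(\Phi-\rho B^T\tilde\Phi\big)+\rho\,(B\xi)\cdot\big(\tilde\Phi-B\Phi\big).
\end{equation}
By (\ref{eq:B}), the first term on the right vanishes on $\Gamma_1$ and the second on $\Gamma_2$. Both are therefore flat at $p$. If $1-\mu\rho(p)$ were nonzero, we could divide by $1-\mu\rho$ near $p$ and conclude that $\xi\cdot\Phi$ is flat at $p$, contrary to Lemma \ref{lem:flat}. So every eigenvalue of $B^TB$ equals $1/\rho(p)$. In other words,
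\[
B=c\,Q,\qquad Q\text{ orthogonal},\qquad c=\rho(p)^{-1/2}.
\]
The functions $\psi_k=\sum_lQ_{kl}\phi_l$ form an orthonormal basis of $\ker(A-\lambda)$, and (\ref{eq:B}) gives $\p_\nu\tilde\phi_k=c\,\p_\nu\psi_k$ on $\Gamma_2$. Since $c$ does not depend on $\lambda$, Theorem \ref{thm:bc} applies.
\end{proof}

\section{Inverse problem with three separated sets}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For a fixed $\lambda$, let $B_{ij}$ be the matrix that Lemma \ref{lem:matrix} associates with the pair $(\Gamma_i,\Gamma_j)$. By the spanning statement in Lemma \ref{lem:flat}, each of the two identities (\ref{eq:B}) determines the matrix on its own. Comparing the identities on $\Gamma_1$ gives $B_{12}=B_{13}$, and comparing those on $\Gamma_3$ gives $B_{13}=B_{23}$. Now $\Gamma_2$ is the observation set of the pair $(\Gamma_1,\Gamma_2)$ and the source set of the pair $(\Gamma_2,\Gamma_3)$. So both identities (\ref{eq:B}) hold on $\Gamma_2$, with the same matrix. The proof of Theorem \ref{thm:touch} now applies with $\Sigma=\Gamma_2$ and any fixed $p\in\Gamma_2$.
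\end{proof}

\section*{Appendix}

We prove the known Theorem \ref{thm:bc}. The idea of recovering $M$ from an algebra of operators of multiplication by distance functions belongs to Belishev's algebraic version of the boundary control method, see \cite{BD}. Advancing through $M$ by small balls follows \cite{KKL,LO14}.

Write $M^\inter$ for the interior of $M$, and $d_V(x)=d(x,V)$ for the distance to a set or a point $V$. We use approximate controllability, which is a consequence of finite speed of propagation and Tataru's theorem; see \cite[Theorem 3.10]{KKL} and \cite[Section 2.2]{KKLO}. It reads as follows.

\begin{quote}
Let $V$ be a nonempty open subset of $\p M$ or of $M^\inter$, and let $t>0$. Consider the waves with zero initial data and sources in $C_0^\infty(V\times(0,t))$. The source is the Dirichlet value in the first case. In the second case it is the right-hand side of the equation, and the Dirichlet value is zero. The values of these waves at time $t$ form a dense subspace of $L^2(\{d_V\le t\})$.
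\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Define a unitary map $U:L^2(M)\to L^2(\tilde M)$ by $U\phi_k=\tilde\phi_k$. We identify bounded functions with multiplication operators.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:dist}
U\,d_V\,U^{-1}=\tilde d_{\tilde V}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $V=\tilde V$ is a nonempty open subset of $\Gamma$;
\item[(ii)] $V\subset M^\inter$ and $\tilde V\subset\tilde M^\inter$ are nonempty open sets with $UL^2(V)=L^2(\tilde V)$.
\end{itemize}
The $k$th Fourier coefficient of a wave at time $t$ is
\[
\int_0^t\frac{\sin(\sqrt{\lambda_k}\,(t-s))}{\sqrt{\lambda_k}}\,b_k(s)\,ds,
\]
where the quotient is read as an entire function of $\lambda_k$. Here $b_k=-\int_{\p M}f\,\p_\nu\phi_k\,dS$ for a boundary source $f$, and $b_k=(F,\phi_k)_{L^2(M)}$ for an interior source $F$. So $U$ takes the wave of $f$ to the wave of $f/(c\rho)$ in case (i), and the wave of $F$ to the wave of $UF$ in case (ii). In the latter case we may allow all $F\in L^2(0,t;L^2(V))$, since the wave depends continuously on $F$. Both correspondences between sources are bijective. By approximate controllability, $U$ maps $L^2(\{d_V\le t\})$ onto $L^2(\{\tilde d_{\tilde V}\le t\})$ for every $t>0$. Since $d_V=\int_0^\infty 1_{\{d_V>t\}}\,dt$, this proves (\ref{eq:dist}).

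\emph{Step 2.} Let $\mathcal C$ be the set of real $u\in C(M)$ for which $UuU^{-1}$ is multiplication by a function $\tilde u\in C(\tilde M)$. It is a uniformly closed algebra containing the constants. By (i), it contains $d_\Gamma$. Letting $V$ shrink to a point, we see that it also contains $d_y$ for every $y\in\Gamma$.

If $u\in\mathcal C$, then $U$ intertwines the spectral projections of $u$ and $\tilde u$, so it maps $L^2(\{u<\epsilon\})$ onto $L^2(\{\tilde u<\epsilon\})$. Removing the boundary points from these open sets changes neither the $L^2$ spaces nor the distance functions. Thus (ii) gives
\begin{equation}\label{eq:sub}
U\,d_{\{u<\epsilon\}}\,U^{-1}=\tilde d_{\{\tilde u<\epsilon\}},\qquad \epsilon>\min u .
\end{equation}
Say that $u_1,u_2\in\mathcal C$ \emph{isolate} a point $x$ if $x$ is the only zero of
\[
u=(u_1-u_1(x))^2+(u_2-u_2(x))^2 .
\]
In that case $d_{\{u<\epsilon\}}\to d_x$ uniformly as $\epsilon\to0$, and so $d_x\in\mathcal C$ by (\ref{eq:sub}).

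\emph{Step 3.} Let $G$ be the interior of the set $\{x\in M^\inter: d_x\in\mathcal C\}$. We show that $G=M^\inter$.

Fix $y_0\in\Gamma$. Let $x\in M^\inter$ be close to $y_0$, with nearest boundary point $y\in\Gamma$ at distance $s$. A point $x^*$ with $d_y(x^*)=d_\Gamma(x^*)=s$ is also close to $y_0$, so $d(x^*,\p M)=d_\Gamma(x^*)=d(x^*,y)$. Then $x^*$ has the same boundary normal coordinates $(y,s)$ as $x$. Hence $d_y$ and $d_\Gamma$ isolate $x$, and $G\ne\emptyset$.

Next, let $z\in G$ and let $D\subset M^\inter$ be a normal geodesic ball centered at $z$. Given $x\in D\setminus\{z\}$, pick $z'\in G\setminus\{z\}$ on the radial segment from $z$ to $x$. If $x^*$ has the same distances to $z$ and $z'$ as $x$, then $x^*\in D$ and $d(z,x^*)=d(z,z')+d(z',x^*)$. So the radial segment to $x^*$ passes through $z'$, which forces $x^*=x$. Hence $d_z$ and $d_{z'}$ isolate $x$, and $D\subset G$. The radius of $D$ can be chosen locally uniformly in $M^\inter$. Therefore the open set $G$ is also closed in $M^\inter$, and $G=M^\inter$ by connectedness.

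\emph{Step 4.} The functions $d_x$, $x\in M^\inter$, separate the points of $M$. By the Stone--Weierstrass theorem, $\mathcal C=C(M)$. Exchanging the roles of the two manifolds, we see that $u\mapsto\tilde u$ is an algebra isomorphism of $C(M)$ onto $C(\tilde M)$. Such an isomorphism has the form $\tilde u=u\circ\Psi^{-1}$ for a homeomorphism $\Psi:M\to\tilde M$. Taking $u=d_x$ in (\ref{eq:sub}) and letting $\epsilon\to0$, we obtain
\[
d(x^*,x)=\tilde d(\Psi(x^*),\Psi(x)),\qquad x,x^*\in M .
\]
By the Myers--Steenrod theorem \cite{MS}, a distance-preserving bijection between connected Riemannian manifolds without boundary is a smooth isometry. As $\Psi$ preserves the boundary and the lengths of curves, this applies to its restrictions to $M^\inter$ and to each component of $\p M$. In boundary normal coordinates $\Psi(y,s)=(\Psi(y),s)$, so $\Psi$ and its inverse are smooth up to the boundary.
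\end{proof}

\end{document}
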